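# Optimal decay and modified scattering for the massive Vlasov–Yang–Mills system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the Vlasov–Yang–Mills system with massive particles in three space dimensions, for any compact gauge group and a small distribution function. The gauge field may be large, and the velocity support may be unbounded. The curvature decays like $t^{-1}(t-r)^{-1}$ and the current like $t^{-3}$, with no loss, and the distribution function converges along modified characteristics. The proof uses gauge-covariant modified vector fields, whose coefficients solve transport equations driven by the curvature. They show that the current is almost parallel to the scaling vector field. This makes the field equations tractable although their self-interaction is critical at timelike infinity.

## 1. Introduction

We study the decay of solutions to the Vlasov–Yang–Mills system

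$$D^\nu F_{\mu\nu}=J_\mu,\qquad J^\mu=\iint q\,v^\mu f\,\frac{dv}{v^0}\,d\varpi(q),\tag{1.1}$$

$$\mathbf Tf\equiv v^\mu\big(\partial_\mu-[A_\mu,q]\cdot\partial_q\big)f+\langle q,F^i{}_\nu\rangle v^\nu\,\partial_{v^i}f=0\tag{1.2}$$

on Minkowski space, with signature $(-,+,+,+)$ and points $x=(t,\vec x)$, $r=|\vec x|$. Here $\mathfrak g$ is the Lie algebra of a compact group $G$, with an invariant inner product. The connection $A$ has covariant derivative $D_\mu=\partial_\mu+[A_\mu,\cdot]$ and curvature $F$. The distribution function $f(x,v,q)$ depends on a four-velocity $v$, with $v^0=\sqrt{1+|\vec v|^2}$, and on a colour $q$ in a fixed closed ball of $\mathfrak g$. The measure $\varpi$ is any finite, positive, $\mathrm{Ad}$-invariant measure on that ball, for instance the invariant measure of one orbit. The particle current is $\mathcal N^\mu=\iint v^\mu f\,\frac{dv}{v^0}d\varpi$.

The characteristics of (1.2) are Wong's equations [Wo], and the system is the basic classical model of a collisionless quark–gluon plasma. Choquet-Bruhat and Noutchegueme proved local existence [CN2], and small data global existence for *massless* particles [CN1], where the whole system is conformally invariant. See [DN] for the characteristic problem. For massive particles and non-abelian $G$, no decay estimate appears to be known.

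Both limiting cases are well studied. Without matter, solutions are global [EM] and decay [CC, Ta, WYY]. For $G=U(1)$ one obtains the Vlasov–Maxwell system. There, small data decay was proved in [GS2], support restrictions were removed in [Sc, B1, Wa], and large Maxwell fields were allowed in [WY, B2]. Modified scattering was obtained in [B2]; see [MPB] for recent refinements. These works rely on the linearity of the Maxwell equations.

### 1.1. The modified-vector-field approach

The vector-field method for relativistic transport equations was introduced in [FJS1]. In three dimensions, commuting with lifted Killing fields produces errors that are not integrable in time. Fajman, Joudioux and Smulevici [FJS2], following [Sm], removed these errors for the Vlasov–Nordström system in two steps. They replaced translations by generalized translations. They then corrected the commutators by coefficients that solve transport equations.

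We apply this idea to (1.2). The generalized translations are now the horizontal lifts defined by $A$. The corrections must also contain vertical fields of the gauge bundle, since a change of trajectory rotates the colour.

### 1.2. The main results

As in [FJS2], data are given on a hyperboloid. For $t>r$ set

$$\tau=\sqrt{t^2-r^2},\qquad \lambda=\tau^2/t,\qquad X=(s,y)=x/\tau^2 .$$

The level sets $\Sigma_\lambda$ of $\lambda$ are hyperboloids. The inversion $x\mapsto X$ maps $\Sigma_\lambda$ onto the ball $B_s=\{|y|<s\}$ at time $s=1/\lambda$. It maps $\mathcal D=\{\lambda\ge1\}$ onto the cone $\{|y|<s\le1\}$.

An *initial data set* consists of a smooth function $f_0$ over $\Sigma_1$ and of the components $A_i$, $E_i=F_{si}$ in the coordinates $(s,y)$. These are required to be smooth on $\overline{B_1}$ and to satisfy the Gauss constraint. Coulomb tails are allowed.

**Theorem 1.** *Let $N\ge6$ and $t_*\ge1$. Let $(\mathring A,\mathring E,0)$ be an initial data set of any size. There are $M,p$, depending only on $N$, and $\varepsilon_0>0$ with the following property. Let $(A,E,f_0)$ be an initial data set with $f_0=0$ for $t>t_*$ and*

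$$\|A-\mathring A\|_{C^{N+1}}+\|E-\mathring E\|_{C^N}\le\varepsilon_0,\qquad \varepsilon:=\sum_{|\alpha|\le N}\sup\,(v^0)^M|\partial^\alpha_{\vec x,v,q}f_0|\le\varepsilon_0 .$$

*Then (1.1)–(1.2) has a classical solution on $\mathcal D$ with these data, unique up to gauge, and*

$$|F|\lesssim\frac1{t\,(t-r)},\qquad |J|+|\mathcal N|\lesssim\frac{\varepsilon}{t^3}.\tag{1.3}$$

*Moreover, for $k\le N-4$ and on each cone $r\le ct$ with $c<1$,*

$$|D^kF|\lesssim\frac{\log^p(2+t)}{t^{2+k}},\qquad |D^kJ|\lesssim\varepsilon\,\frac{\log^p(2+t)}{t^{3+k}}.\tag{1.4}$$

Classical means that $A$, $F$, $f$ are $C^1$ and that $(v^0)^8(|f|+|\partial f|)$ is bounded over compact sets of space-time. Proposition 9.1 gives a version of (1.4) on all of $\mathcal D$. The rates (1.3) are optimal already for the Vlasov–Maxwell system.

**Theorem 2.** *Put the solution in the gauge $x^\mu A_\mu=0$, and define*

$$\Xi^\mu(\theta;v,q)=-\int_{v^0}^\theta\sigma\,\langle q,F^\mu{}_\nu(\sigma v)\rangle v^\nu\,d\sigma=O(\log\theta).$$

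*There are continuous functions $Q_\infty$ and $f_\infty$ such that, as $\theta\to\infty$,*

$$\theta^3J^\mu(\theta v)=Q_\infty(v)v^\mu+O(\theta^{-1/2}),\qquad f\big(x+\theta v+\Xi(\theta;v,q),v,q\big)=f_\infty(x,v,q)+O(\theta^{-1/2}),$$

*locally uniformly in $(x,v,q)$. Along each characteristic in the support of $f$, parametrized by proper time, $(x-\theta v-\Xi,v,q)$ converges to a point at which $f_\infty$ equals the initial value of $f$.*

We call data at $t=0$ *Coulomb* outside a ball if there $A=0$ and $E=c\,\vec x/r^3$ for some $c\in\mathfrak g$.

**Corollary 3.** *Fix smooth source-free data at $t=0$ that are Coulomb outside a ball, and a compact subset of phase space over that ball. Consider smooth constrained data that are Coulomb outside the same ball, with $f_0$ supported in that set. If they are close enough to the source-free data in $C^m$, for some $m=m(N,G)$, then the solution is global to the future. Theorems 1 and 2 apply to it after a translation and a dilation.*

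For example, take $A=0$ and let $E$ be any compactly supported divergence-free field plus a small solution of the Gauss constraint.

### 1.3. Elements and difficulties of the proof

**1.3.1. Critical self-interaction.** Massive particles generate a field of size $t^{-2}$ inside the light cone. For such a field, all terms of the Yang–Mills equations have the same order. After inversion, the current is singular like $s^{-3}$ at the tip of the cone, so the conformal method does not apply directly. Moreover, the colours of neighbouring particles can rotate relative to each other at rate $1/t$, so we cannot expect bounded rescaled derivatives of $J$. We therefore prove the sharp bound for $F$ without estimating those derivatives. For this we combine the representation formula of [EM] with a decomposition in the spirit of [GS1].

**1.3.2. Large velocities.** We estimate the coefficients of the modified vector fields along each characteristic in the initial rest frame of that particle. All losses are then fixed powers of $v^0$, whatever the size of the field.

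**1.3.3. The $\mathfrak z$ weights.** The weights $\mathfrak z=x\wedge v$ grow slowly along the flow, as in [FJS2]. Hence $x\wedge J$ decays almost one power of $t$ faster than $t|J|$. Charge conservation converts this gain into the sharp bound for $J$.

**1.3.4. Hierarchy.** Below top order, the estimates for $F$ and $J$ form a triangular system. At top order we use the scaling field as multiplier, because it sees only $x\wedge J$.

### 1.4. Perspectives

In the abelian case $\sigma^2F(\sigma v)$ converges, and $\Xi$ is asymptotic to a multiple of $\log\theta$ [B2]. We make no such claim for non-abelian $G$. Formally, the limiting dynamics in the time $\log\tau$ is the Yang–Mills equation on $\mathbb R\times\mathbb H^3$ with the static source $Q_\infty$, which remains nonlinear. We also do not treat gauge fields that are rough at null infinity.

### 1.5. Overview of the paper

Section 2 contains the geometry and the local theory. Sections 3 and 4 give the commutation formulae, and Section 5 sets up the bootstrap. The modified vector fields are estimated in Section 6, the matter in Section 7, and the curvature in Sections 8 and 9. Section 10 completes the proofs.

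## 2. Preliminaries

### 2.1. The hyperboloidal foliation

Put $u=t-r$ and $\omega=\tau^2/t^2=\lambda/t=1-|y|^2/s^2$. Then $\lambda\le\tau\le t$ and $u\le\lambda\le2u$.

The leaf $\Sigma_\lambda$ is the graph of $h=\lambda/2+\sqrt{\lambda^2/4+r^2}$. We use $\xi=y/s=\vec x/t\in B_1$ as a coordinate on it. For every four-velocity $v$,

$$t^3d\xi=(1-\xi\cdot\nabla h)\,d\vec x\simeq\omega\,d\vec x,\qquad v^\mu\partial_\mu\log\lambda\ge1/t .\tag{2.1}$$

The inequality holds because $v^\mu\partial_\mu\log\lambda=-v\cdot(2x/\tau^2-\partial_t/t)$, and the vector in brackets is future timelike of length $1/t$.

### 2.2. The equations in inverted coordinates

A tilde denotes components in the coordinates $(s,y)$, with indices raised by $-ds^2+dy^2$. The scaling field is $S=x^\mu\partial_\mu=-X^\mu\tilde\partial_\mu$. Define the forms

$$\mathcal J=i_J(dt\wedge d\vec x),\qquad \beta=i_S\mathcal J .$$

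The Hodge star on two-forms is conformally invariant. Thus (1.1) and charge conservation become

$$\tilde D^\nu\tilde F_{\mu\nu}=\tilde J_\mu,\qquad \tilde D^\mu\tilde J_\mu=0,\tag{2.2}$$

where $\tilde J$ is, up to sign, the dual of $\mathcal J$ for the new flat metric. Up to order and sign, the components of $\beta$ are those of $x\wedge J$ in the original coordinates and those of $X\wedge\tilde J$ in the inverted ones.

For a $\mathfrak g$-valued $d$-form $\psi$, define the scale-invariant norms

$$|\psi|_k=\sum_{j\le k}s^{d+j}|\tilde D^j\tilde\psi|,\qquad \|\psi\|_k(\lambda)=\big\||\psi|_k\big\|_{L^2(\Sigma_\lambda,d\xi)} .$$

All four derivatives are included. The Kato and Sobolev inequalities on $B_1$ give, with constants independent of $A$,

$$\big\||\psi|_k\big\|_{L^4}\lesssim\|\psi\|_{k+1},\qquad \sup_{\Sigma_\lambda}|\psi|_k\lesssim\|\psi\|_{k+2}.\tag{2.3}$$

Write $|\cdot|_{(v)}$ for the Euclidean norm of components in the rest frame of $v$.

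**Lemma 2.1.** *Let $\gamma=-x\cdot v/\tau\ge1$. Then*

$$|D^jF|_{(v)}\lesssim\gamma^{j+1}\tau^{-2-j}|F|_j .\tag{2.4}$$

*Let $D_Z^\alpha$ denote products of the operators $Z^\mu D_\mu$, acting on Cartesian components, where $Z$ is a Lorentz field or $S$. Then*

$$|\psi|_k\lesssim\omega^{-C_k}t^d\sum_{|\alpha|\le k}|D_Z^\alpha\psi| .\tag{2.5}$$

*Proof.* Let $n=x/\tau$. The sums

$$\sum_{j\le k}\tau^{d+j}|D^j\psi|_{(n)}\qquad\text{and}\qquad\sum_{j\le k}\tau^{-d-j}|\tilde D^j\tilde\psi|_{(n)}$$

are comparable at $x=(1,0)$ by the chain rule. They are then comparable everywhere, by Lorentz and dilation covariance. The vectors of a rest frame of $n$ have Euclidean length at most $2t/\tau=2s\tau$, so the second sum is $\lesssim|\psi|_k$. The boost from $n$ to $v$ has norm $O(\gamma)$ on covectors and also on two-forms. This proves (2.4).

For (2.5), use the chain rule with $s^j|\tilde\partial^jx|\lesssim\omega^{-j}t$. Then use the identity $\partial_\mu=-\tau^{-2}\big(x^\nu(x_\nu\partial_\mu-x_\mu\partial_\nu)+x_\mu S\big)$. ∎

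### 2.3. Local theory and source-free solutions

Until Section 10 we use the gauge $\tilde A_s=0$, unless stated otherwise. The spatial part of (2.2), the Bianchi identity and $\partial_s\tilde A_i=\tilde F_{si}$ form a semilinear symmetric hyperbolic system for $\mathcal U=(\tilde A,\tilde F)$. It has propagation speed one and source $\tilde J$. Charge conservation propagates the constraint.

We use the standard local theory of such systems coupled to a transport equation; see [CN2] for the present one. If $f_0$ has compact support, there is a unique smooth solution on $\{s_*<s\le1,\ |y|\le s\}$ for some $s_*<1$. It continues as long as $\mathcal U$ stays bounded in $C^1$ and the support of $f$ stays in a compact subset of the phase space over the open cone.

We also use the theorem of Eardley and Moncrief [EM]: source-free constrained data $(A,E)$ on $\mathbb R^3$ that lie in $H^m$ for every $m$ generate a global smooth solution in temporal gauge.

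To apply it, extend $\mathring A$ and the angular part of $\mathring E$ to $\mathbb R^3$ with compact support. The constraint is a linear radial ODE for the radial part of $\mathring E$. Solving it outwards gives an extension that is homogeneous of degree $-2$ near infinity. We obtain a source-free solution $\mathring{\mathcal U}$ that is smooth on the closed cone $\{|y|\le s\le1\}$, including its tip. Set

$$\mathring C=1+\sup\big(|\mathring F|+|\mathring D\mathring F|\big),$$

the supremum being taken over this cone in inverted coordinates.

## 3. The commutation vector fields

### 3.1. Generalized translations

Following the bundle formulation of Wong's equations (see [Mo]), write $q=\mathrm{Ad}_gQ$. We regard $f$ as a function of $(x,v,g)$, with $Q$ as a parameter. For a $\mathfrak g$-valued tensor $\psi$, put $\hat\psi=\mathrm{Ad}_{g^{-1}}\psi$.

Let $\mathbf R_\zeta$ be the left-invariant field on $G$ generated by $\zeta\in\mathfrak g$. The *generalized translation* $\mathbf e_\mu$ is the horizontal lift of $\partial_\mu$, along which $\dot g=-A_\mu g$. On functions of $(x,v,q)$ it acts as $\partial_\mu-[A_\mu,q]\cdot\partial_q$. We have

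$$\mathbf e_\mu\hat\psi=\widehat{D_\mu\psi},\qquad \mathbf R_\zeta\hat\psi=-[\zeta,\hat\psi],\qquad[\mathbf e_\mu,\mathbf R_\zeta]=0,\qquad[\mathbf e_\mu,\mathbf e_\nu]=-\mathbf R_{\hat F_{\mu\nu}} .\tag{3.1}$$

For a two-form $H$, let $\mathbf K(H)=\langle Q,\hat H^i{}_\nu\rangle v^\nu\partial_{v^i}$. Then $\mathbf T=v^\mu\mathbf e_\mu+\mathbf K(F)$.

For a Killing field $Z$, set $\mathbf Z=Z^\mu\mathbf e_\mu+(\partial_\nu Z^i)v^\nu\partial_{v^i}$. Set also $\mathbf S=x^\mu\mathbf e_\mu$. The family $\mathbb V=(V_a)$ consists of three blocks:

- the four $\mathbf e_\mu$;
- the $\mathbf R_\zeta$, for $\zeta$ in an orthonormal basis of $\mathfrak g$;
- the *homogeneous fields*, namely $\mathbf S$ and the lifts of the six Lorentz fields.

Every inertial coordinate system has its own family $\mathbb V$. Any two families are related by a constant matrix.

### 3.2. First order commutator formula

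Let $\mathcal L_Z$ be the Lie derivative formed with $D$. A direct computation from (3.1) gives

$$\begin{aligned}
[\mathbf T,\mathbf Z]&=-\mathbf R_{\hat F(v,Z)}-\mathbf K(\mathcal L_ZF),\\
[\mathbf T,\mathbf S]&=\mathbf T-\mathbf R_{\hat F(v,S)}-\mathbf K(\mathcal L_SF-F),\\
[\mathbf T,\mathbf R_\zeta]&=\langle Q,[\zeta,\hat F^i{}_\nu]\rangle v^\nu\partial_{v^i}.
\end{aligned}\tag{3.2}$$

We eliminate $\partial_{v^i}$ by

$$v^0\partial_{v^i}=\mathbf L_i-t\,\mathbf e_i-x^i\mathbf e_0,\tag{3.3}$$

where $\mathbf L_i$ is the lifted boost. This defines a matrix $c$ with

$$[\mathbf T,V_a]=c_a^bV_b+\delta_a^{S}\,\mathbf T .\tag{3.4}$$

Each entry of $c$ is a sum of terms of the form

$$(\text{smooth function of }v,Q)\times(\text{polynomial in }x\text{ of degree}\le i+1)\times(\text{component of }\widehat{D^iF})\tag{3.5}$$

with $i\le1$. By (3.1), the entries of $V^jc$ have the same form with $i\le j+1$.

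### 3.3. Modified vector fields

Define

$$\mathbf Y_a=\Phi_a^bV_b,\qquad \mathbf T\Phi=-\Phi c,\qquad \Phi|_{\Sigma_1}=\mathrm{Id}.$$

Then $[\mathbf T,\mathbf Y_a]=\Phi_a^S\,\mathbf T$, so $\mathbf Y_af$ solves (1.2) whenever $f$ does.

### 3.4. Higher order commutators

Let $U_k=(V_{a_1}\cdots V_{a_k}f)$. The tensor $\Phi^{\otimes k}U_k$ is $\mathbf Y_{a_1}\cdots\mathbf Y_{a_k}f$ with all coefficients kept on the left. Working with it avoids differentiating $\Phi$.

**Lemma 3.1.** *If $\mathbf Tf=0$, then*

$$\mathbf T(\Phi^{\otimes k}U_k)=\Phi^{\otimes k}\mathcal R_k,\qquad|\mathcal R_k|\lesssim\sum_{m=1}^{k-1}\ \sum_{j\le k-m}|V^jc|\,|U_m| .$$

*Proof.* By (3.4),

$$\mathbf TV_aU_k=V_a\mathbf TU_k+c_a^bV_bU_k+\delta^S_a\,\mathbf TU_k .$$

By induction, $\mathbf TU_k=\sum_ic^{(i)}U_k+\mathcal R_k$, where $c^{(i)}$ acts on the $i$-th index. Here $\mathcal R_k$ is a sum of contractions of $V^jc$ with $U_m$, in the stated range. The equation for $\Phi$ cancels the first sum. ∎

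## 4. Commutation formulae for the field equations

Sections 4, 8 and 9 take place in inverted coordinates, and there we omit the tildes.

For $|\alpha|=k$, the two-form $H=D^\alpha F$ satisfies

$$D^\nu H_{\mu\nu}=D^\alpha J_\mu+P_\mu,\qquad D^\nu{*H}_{\mu\nu}=P'_\mu,\qquad|P|+|P'|\lesssim\sum_{i+j=k-1}|D^iF||D^jF| .\tag{4.1}$$

This follows from (2.2), the Bianchi identity and $[D_\mu,D_\nu]=[F_{\mu\nu},\cdot]$.

Charge conservation gives

$$(X\cdot D+3)J_\nu=D^\mu(X_\mu J_\nu-X_\nu J_\mu).\tag{4.2}$$

We have $D_\mu(X\cdot D)=(X\cdot D+1)D_\mu+X^\nu[F_{\mu\nu},\cdot]$. Differentiating (4.2) therefore yields, along each ray $\xi=\mathrm{const}$,

$$\Big|\frac{d}{d\log\lambda}\big(s^{3+k}|D^kJ|\big)\Big|\lesssim|\beta|_{k+1}+\sum_{i+j\le k-1}|F|_i\,|\mathcal J|_j .\tag{4.3}$$

## 5. Norms and bootstrap assumptions

Until Section 10 we assume that $f_0$ has compact support. No constant will depend on the size of the velocity support. Define

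$$\mathscr E(\lambda)=\|F\|_{N-1}+\big\|\omega^{1/2}|F|_N\big\|_{L^2(\Sigma_\lambda,d\xi)} .$$

The equations express derivatives transversal to $\Sigma_1$ through tangential ones. By induction on the order, all derivatives of $\mathcal U$ of order at most $N$ are bounded on $B_1$. Likewise, all derivatives of $f$ of order at most $N$ are $O(\varepsilon(v^0)^{C-M})$ on $\Sigma_1$.

Our bootstrap assumption is

$$\mathscr E(\lambda)\le\Lambda\lambda^\delta\qquad\text{for }1\le\lambda<\lambda_* .\tag{5.1}$$

By (2.3), it implies $|F|_{N-3}\lesssim\Lambda\lambda^\delta\le\Lambda\tau^\delta$.

The constants are chosen in this order: $\delta\le1/10$ and $M$, depending only on $N$; then $\Lambda$; then $\varepsilon_0$. In Sections 6 and 7, implicit constants may depend on $\Lambda$, but exponents denoted by $C$ depend only on $N$. In Sections 8 and 9, implicit constants do not depend on $\Lambda$.

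## 6. Estimates for the $\Phi$ coefficients

Fix a characteristic that starts on $\Sigma_1\cap\{t\le t_*\}$ at position $x_0$ with velocity $v_0$. Let $\theta$ be its proper time, and set

$$w=v_0^0,\qquad b=-x_0\cdot v_0\lesssim w,\qquad\mathfrak z=x\wedge v .$$

Note that $d\tau=\gamma\,d\theta$.

**Lemma 6.1.** *The hyperbolic distance from $v$ to $v_0$ stays bounded. Moreover,*

$$v^0\simeq w,\qquad\gamma\simeq1+b/\tau\lesssim w,\qquad\theta\lesssim\tau/\gamma,\qquad t\lesssim w\tau,\qquad|\mathfrak z|\lesssim w^2\tau^\delta .$$

*In particular $\omega^{-1}\lesssim w^2$ and $\tau\lesssim w\lambda$.*

*Proof.* By (2.4), the acceleration $\dot v$ has Minkowski length $O(\gamma\tau^{-2+\delta})$. Its integral in $\theta$ is bounded. This gives the first claim and $v^0\simeq w$.

It follows that $-x_0\cdot v\simeq b$, and that $-v(\theta)\cdot v(\theta')\simeq1$ for all $\theta,\theta'$. Writing $x=x_0+\int v\,d\theta$, we find

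$$\tau^2\simeq1+\theta(b+\theta),\qquad\tau\gamma\simeq b+\theta .$$

Hence $\theta\gamma\lesssim\tau$. Since $\gamma\ge1$, also $\gamma\simeq1+b/\tau$. Next, $t\lesssim1+w\theta\lesssim w\tau$. Finally,

$$|\dot{\mathfrak z}|=|x\wedge\dot v|\lesssim t\,w\,\gamma\tau^{-2+\delta}\lesssim w^2\gamma\tau^{-1+\delta},$$

and we integrate. ∎

The *adapted coordinates* are inertial coordinates with origin $x_0$ in which $v_0$ is at rest. In them, along the characteristic, $v$ is bounded and $|x|\lesssim\theta$. The matrix relating the adapted family $\mathbb V$ to the original one is $O(w^C)$, and so is its inverse.

**Lemma 6.2.** *Define $c$ and $\Phi$ with the adapted family. Along the characteristic,*

$$|\Phi|+|\Phi^{-1}|\lesssim w^2\tau^{4\delta},\qquad|V^jc|\lesssim w^{j+2}\tau^{-1}|F|_{j+1}.$$

*Proof.* The second bound follows from (3.5), (2.4) and $(1+\theta)\gamma\lesssim w\tau$.

For the first, let $\varphi=\gamma\tau^{-2+\delta}$. In adapted coordinates, $|F|\lesssim\varphi$, $|DF|\lesssim\varphi\gamma/\tau$ and $|x|\lesssim\tau/\gamma$. Order the blocks as in Section 3.1. Then (3.2) and (3.3) give

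$$|c|\lesssim\varphi\begin{pmatrix}1&1&\gamma/\tau\\ \tau/\gamma&0&1\\ \tau/\gamma&\tau/\gamma&1\end{pmatrix}.$$

Give the three blocks the weights

$$m_1=\frac{\tau^{4\delta}}{1+b/\tau},\qquad m_2=\tau^{2\delta},\qquad m_3=1 .$$

Checking each entry, we obtain

$$\frac{m_a}{m_{a'}}\,|c_a^{a'}|\lesssim\varphi\,\tau^{1-2\delta}=\gamma\tau^{-1-\delta},$$

whose integral in $\theta$ is bounded. The weights are nondecreasing, and $m_1$ has the largest logarithmic derivative.

A row $\phi$ of $\Phi$ solves $\dot\phi=-\phi c$. By Grönwall's inequality, $\sum_a|\phi^a|/m_a$ grows at most by a constant factor. A column $\psi$ of $\Phi^{-1}$ solves $\dot\psi=c\psi$. Thus $\sum_am_a|\psi_a|$ grows at most by a constant times the growth factor of $m_1$, which is $O(w\tau^{4\delta})$. Since $w^{-1}\lesssim m_a\lesssim\tau^{4\delta}$, the claim follows. ∎

## 7. Estimates for the distribution function

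We regard $w$ as a function on phase space that is constant along characteristics. We put $w=\infty$ on the characteristics that start in $\{t>t_*\}$, where $f$ vanishes.

### 7.1. Pointwise estimates

**Lemma 7.1.** *Let $I=\int_0^\theta|F|_N\,d\theta'/\tau$, integrated along the characteristic. For the original family $\mathbb V$,*

$$|U_k|\lesssim\varepsilon\,w^{C-M}\lambda^{C\delta}\quad(k\le N-3),\qquad|U_k|\lesssim\varepsilon\,w^{C-M}\lambda^{C\delta}(1+I)\quad(k\le N).$$

*Proof.* It suffices to prove this for the adapted family, and with $\tau$ in place of $\lambda$. Lemmas 3.1 and 6.2 give

$$|U_k|\lesssim(w\tau^\delta)^C\Big(\varepsilon w^{-M}+\sum_{m=1}^{k-1}\int_0^\theta|F|_{k-m+1}\,|U_m|\,\frac{d\theta'}{\tau}\Big).$$

We use $d\theta\le d\tau$ and argue by induction on $k$. If $k\le N-3$, every curvature factor is $O(\tau^\delta)$, which proves the first bound.

Now let $k\le N$. If $k-m+1\le N-3$, the curvature factor is again $O(\tau^\delta)$, and we use the second bound for $U_m$. Otherwise $m\le3\le N-3$. We then use the first bound for $U_m$, and the remaining integral is at most $I$. ∎

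### 7.2. Decay of velocity averages

The next inequality plays the role of the Klainerman–Sobolev inequality of [FJS2].

**Lemma 7.2.** *For every $x$ and $q$, $\ \int w^{-18}\,dv\lesssim\omega^2\lambda^{3\delta}t^{-3}$.*

*Proof.* Let $\hat v=\vec v/v^0$, so that $dv=(v^0)^5d\hat v$. Since $|\mathfrak z|\ge t|\hat v-\xi|$, Lemma 6.1 gives

$$w^{-18}\lesssim\omega^{5/2}(v^0)^{-5}\big(1+t\tau^{-\delta}|\hat v-\xi|\big)^{-4}.$$

The integral is therefore $O(\omega^{5/2}\tau^{3\delta}t^{-3})$. We conclude with $\tau=\lambda\omega^{-1/2}$. ∎

**Proposition 7.3.** *If $\delta$ is small and $M$ is large, depending only on $N$, there is $\kappa=C(\Lambda)\varepsilon$ such that*

$$|\mathcal J|_0\le\kappa\omega^2,\qquad|\beta|_1\le\kappa\omega^2\lambda^{-1/2},\qquad\|\mathcal J\|_N\le\kappa\lambda^{1/2},\qquad\|\beta\|_N\le\kappa\lambda^{-1/2}.$$

*The same bounds hold with $\mathcal N$ in place of $J$. Also $|U_1|\le\kappa\lambda^{1/4}$.*

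*Proof.* Let $Z$ be a Lorentz field or $S$. The measures $dv/v^0$ and $\varpi$ are invariant, so

$$Z^\mu D_\mu\iint q\,\phi\,\frac{dv}{v^0}d\varpi=\iint q\,\mathbf Z\phi\,\frac{dv}{v^0}d\varpi .$$

The homogeneous fields preserve the span of the $v^\mu$ and the span of the $\mathfrak z^{\mu\nu}$. Moreover $x\wedge J=\iint q\,\mathfrak z f\,\frac{dv}{v^0}d\varpi$. By (2.5) and Lemmas 6.1 and 7.1,

$$|\mathcal J|_k+\lambda|\beta|_k\lesssim\varepsilon\lambda^{C\delta}\,t^3\iint w^{C-M}(1+I)\,dv\,d\varpi,\tag{7.1}$$

where $I$ can be omitted if $k\le N-3$. Take $M\ge C+22$. For $k\le N-3$, Lemma 7.2 bounds the right-hand side by $\varepsilon\omega^2\lambda^{C\delta}$.

It remains to estimate the term with $I$ in $L^2$. The flux measure

$$d\mathfrak m=(1-\hat v\cdot\nabla h)\,d\vec x\,dv\,d\varpi$$

over $\Sigma_\lambda$ is preserved by the characteristic flow. Its density lies between $\tfrac12(v^0)^{-2}$ and $2$. By (2.1) and Lemma 6.1,

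$$I^2\lesssim w^2\log\lambda\int_1^\lambda|F|_N^2\,\frac{d\lambda'}{\lambda'} .$$

We apply Cauchy–Schwarz in $(v,q)$, transport the measure back to $\Sigma_{\lambda'}$, and use Lemma 7.2 and (2.1) on both leaves:

$$\begin{aligned}
\int_{\Sigma_\lambda}\Big(t^3\iint w^{-22}I\,dv\,d\varpi\Big)^2d\xi
&\lesssim\lambda^{3\delta}\int_{\Sigma_\lambda}w^{-20}I^2\,d\mathfrak m\\
&\lesssim\lambda^{3\delta}\log\lambda\int_1^\lambda\int_{\Sigma_{\lambda'}}w^{-18}|F|_N^2\,d\mathfrak m\,\frac{d\lambda'}{\lambda'}\\
&\lesssim\lambda^{6\delta}\log\lambda\int_1^\lambda\int_{\Sigma_{\lambda'}}\omega|F|_N^2\,d\xi\,\frac{d\lambda'}{\lambda'}\ \lesssim\ \lambda^{9\delta}.
\end{aligned}$$

Choose $\delta$ so that all the exponents $C\delta$ obtained are at most $1/4$. This proves every bound except the first.

For the first, integrate (4.3) with $k=0$ along rays. The sum in (4.3) is then empty, $\omega$ is constant, and $|\beta|_1$ is integrable in $\log\lambda$. The argument for $\mathcal N$ is the same, with $q$ replaced by $1$. ∎

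## 8. Pointwise estimate for the curvature

**Proposition 8.1.** *If $\varepsilon_0$ is small enough, then $|F|_0\le C_1$, with $C_1$ independent of $\Lambda$.*

*Proof.* **Step 1: bounded times.** Let $s_1\in(0,1)$, to be fixed below in terms of $\mathring C$. For $s\ge s_1/2$, the space $H^3(B_s)$ is an algebra with uniform constants. Proposition 7.3 gives

$$\|J\|_{H^3}\le C(s_1)\,\kappa\,(1+\|A\|_{H^3})^3 .$$

Apply the $H^3$ energy estimate on the shrinking balls $B_s$ to $\mathcal U-\mathring{\mathcal U}$. By continuity, $\|\mathcal U-\mathring{\mathcal U}\|_{H^3}\le C(s_1)(\varepsilon_0+\kappa)$ when $\varepsilon_0$ is small. We use Sobolev embedding, and the equations for $D_sF$, to obtain

$$|F|+|DF|\le\mathring C\qquad\text{for }s\ge s_1/2 .\tag{8.1}$$

**Step 2: the radial gauge.** Fix a point $P=(s_0,y_0)$ with $s_0\le s_1/2$. Suppose that $s^2|F|\le a\le1$ for $s_0\le s\le s_1$. We also assume $\kappa\le1$. Following [EM], use the gauge $z^\mu A_\mu=0$, where $z=X-P$. Then

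$$A_\mu=z^\nu B_{\nu\mu},\qquad B_{\nu\mu}=\int_0^1\sigma F_{\nu\mu}(P+\sigma z)\,d\sigma,$$

$$\partial^\mu A_\mu=\int_0^1\sigma^2z^\nu\big(J_\nu-[A^\mu,F_{\nu\mu}]\big)(P+\sigma z)\,d\sigma .$$

Parametrize the light cone of $P$ by $z=\rho k$, with $k=(1,\vartheta)$, $|\vartheta|=1$ and $\rho\ge0$. On it $s=s_0+\rho$. With $L=\log(2+\rho/s_0)$, the formulae above give, for $s\le s_1$,

$$|A|\lesssim aL\,s^{-1},\qquad|\partial^\mu A_\mu|\lesssim(\kappa+a^2)L^2s^{-2}.\tag{8.2}$$

Let $\chi(s)$ be a cutoff at scale $s_1$, equal to $1$ for $s\le s_1/2$ and to $0$ for $s\ge s_1$. For $\psi=\chi F$, Kirchhoff's formula reads

$$|F(P)|=\frac1{4\pi}\Big|\iint\Box\psi\ \rho\,d\rho\,d\vartheta\Big|,$$

and

$$\Box\psi=D^\mu D_\mu\psi-2\partial^\mu[A_\mu,\psi]+[\partial^\mu A_\mu,\psi]-[A^\mu,[A_\mu,\psi]] .\tag{8.3}$$

Since $B$ is antisymmetric,

$$\partial^\mu[A_\mu,\psi]=\tfrac12(z^\nu\partial^\mu-z^\mu\partial^\nu)[B_{\nu\mu},\psi].$$

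The measure $\rho\,d\rho\,d\vartheta$ is Lorentz invariant, so this term integrates to zero.

By (8.2), the last two terms of (8.3) are $O((\kappa+a^2)L^2s^{-4})$. Note that

$$\int_0^\infty L^2s^{-4}\rho\,d\rho\lesssim s_0^{-2}.\tag{8.4}$$

In the first term of (8.3), derivatives of $\chi$ contribute $O(\mathring C)$ to the integral, by (8.1). The field equations give

$$D^\mu D_\mu F_{\alpha\nu}=D_\nu J_\alpha-D_\alpha J_\nu+O(|F|^2),$$

and $|F|^2\le a^2s^{-4}$. Finally, $\chi D_\alpha J_\nu=\partial_\alpha(\chi J_\nu)+O(\kappa Ls^{-4})$. By (8.4), it remains only to estimate the integral of $\partial_\alpha\phi$, where $\phi=\chi J_\nu$.

**Step 3: the current.** Decompose

$$\partial_\alpha=d_\alpha\,X\cdot\partial+W_\alpha,\qquad d_\alpha=\frac{k_\alpha}{k\cdot X}.$$

The field $W_\alpha$ is orthogonal to $k$, hence tangent to the cone. We have $k\cdot X=k\cdot P$ and $|k\cdot X|\ge s-|y|\ge s\omega/2$. Use $\vec z\in\mathbb R^3$ as a coordinate on the cone, so that the measure is $d\vec z/\rho$. Then

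$$|d_\alpha|\lesssim(s\omega)^{-1},\qquad|\nabla_{\vec z}\,d_\alpha|\lesssim(\rho s\omega^2)^{-1},\qquad|\partial_{z^i}(W^i_\alpha/\rho)|\lesssim(\rho\omega)^{-2}.$$

We integrate by parts. There is no boundary term at the vertex, and

$$\Big|\int W_\alpha\phi\,\frac{d\vec z}{\rho}\Big|\lesssim\iint\omega^{-2}|\phi|\,d\rho\,d\vartheta\lesssim\kappa s_0^{-2}.$$

For the transversal part, (4.2), (8.2) and Proposition 7.3 give

$$|X\cdot\partial\phi|\lesssim|X\cdot DJ|+(1+s|A|)|J|\lesssim\kappa\omega^2Ls^{-3}.$$

Hence $|d_\alpha X\cdot\partial\phi|\lesssim\kappa Ls^{-4}$, and (8.4) applies.

**Step 4: conclusion.** We have proved

$$s_0^2|F(P)|\le C_0\,(s_1^2\mathring C+a^2+\kappa),$$

where $C_0\ge1$ depends only on $\mathfrak g$. Let $a=1/(4C_0)$. Choose $s_1$ with $s_1^2\mathring C\le a^2$, and then $\varepsilon_0$ so small that Step 1 applies and $\kappa\le a^2$. The right-hand side is then at most $3a/4$. By (8.1), $s^2|F|\le a/4$ for $s_1/2\le s\le s_1$. By continuity, $s^2|F|\le a$ for all $s\le s_1$. ∎

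## 9. Energy estimates for the curvature

**Proposition 9.1.** *Let $\ell=1+\log\lambda$. There are $p=p(N)$ and $C_2$, independent of $\Lambda$, such that*

$$\mathscr E\le C_2\,\ell^p,\qquad\|\mathcal J\|_{N-1}\le C_2\,\kappa\,\ell^p .$$

*Proof.* For $H=D^\alpha F$ with $|\alpha|=k$, let

$$\mathcal T_{\mu\nu}=\tfrac12\big(\langle H_{\mu\rho},H_\nu{}^\rho\rangle+\langle{*H}_{\mu\rho},{*H}_\nu{}^\rho\rangle\big).$$

This tensor is traceless and satisfies the dominant energy condition. By (4.1),

$$\partial^\mu\mathcal T_{\mu\nu}=-\langle D^\alpha J_\rho+P_\rho,H_\nu{}^\rho\rangle-\langle P'_\rho,{*H}_\nu{}^\rho\rangle .$$

The fields $W=\partial_s$ and $W=X$ are conformal Killing and causal in the cone. The lateral flux therefore has the favourable sign, and $e(s)=\int_{B_s}\mathcal T(\partial_s,W)\,dy$ obeys

$$e(s)\le e(s')+\int_s^{s'}\!\int_{B_\sigma}|W^\nu\partial^\mu\mathcal T_{\mu\nu}|\,dy\,d\sigma\qquad(s<s').\tag{9.1}$$

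We also need a product estimate. If $i+j\le k-1$, then

$$\big\||F|_i|F|_j\big\|_{L^2}\lesssim1+\|F\|_{k-1}^2,\qquad\big\||F|_i|\mathcal J|_j\big\|_{L^2}\lesssim(1+\|F\|_{k-1})(\kappa+\|\mathcal J\|_{k-1}).\tag{9.2}$$

If one index is zero, this follows from Propositions 7.3 and 8.1. Otherwise both indices are at most $k-2$, and we use the $L^4$ bound in (2.3).

**Orders $k\le N-1$.** Take $W=\partial_s$, so that $e\simeq\|H\|_{L^2(B_s)}^2$. The scale-invariant norm of $H$ is comparable to $s^{k+1/2}e^{1/2}$. Hence (9.1) gives

$$s^{k+1/2}e^{1/2}(s)\lesssim1+\int_s^1\Big(\frac s\sigma\Big)^{k+1/2}\big(\|\mathcal J\|_k+1+\|F\|_{k-1}^2\big)\frac{d\sigma}\sigma ,$$

and so

$$\|F\|_k(\lambda)\lesssim1+\sup_{[1,\lambda]}\big(\|\mathcal J\|_k+\|F\|_{k-1}^2\big).\tag{9.3}$$

On the other hand, (4.3), (9.2) and $\|\beta\|_N\le\kappa\lambda^{-1/2}$ give

$$\|\mathcal J\|_k(\lambda)\lesssim\kappa+\ell\,\sup_{[1,\lambda]}\,(1+\|F\|_{k-1})(\kappa+\|\mathcal J\|_{k-1}).\tag{9.4}$$

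Start from $\|F\|_0\lesssim1$ and $\|\mathcal J\|_0\lesssim\kappa$, and apply (9.4) and (9.3) alternately. We obtain $\|F\|_{N-1}\lesssim\ell^p$ and $\|\mathcal J\|_{N-1}\lesssim\kappa\ell^p$.

**Order $N$.** Take $W=X$. Let $E'$ and $B'$ be the electric and magnetic parts of $H$. Then

$$2s^{-1}\mathcal T(\partial_s,X)=|E'|^2+|B'|^2+2\xi^i\langle H_{0j},H_{ij}\rangle\ \ge\ \sum_j|H_{0j}+\xi^iH_{ij}|^2 .$$

The same holds for $*H$. The time component of $i_XH$ is determined by the others, since $X^\rho(i_XH)_\rho=0$. Therefore

$$s\omega|H|^2\lesssim\mathcal T(\partial_s,X),\qquad|i_XH|^2+|i_X{*H}|^2\lesssim s\,\mathcal T(\partial_s,X).$$

Using $X^\rho(i_XH)_\rho=0$ again, we may subtract from $D^\alpha J$ the multiple of $X$ that has the same time component. What remains is $O(s^{-1}|X\wedge D^\alpha J|)$. Thus

$$|X^\nu\partial^\mu\mathcal T_{\mu\nu}|\lesssim\big(s\,\mathcal T(\partial_s,X)\big)^{1/2}\big(s^{-1}|X\wedge D^\alpha J|+|P|+|P'|\big).$$

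By the Leibniz rule, $s^{2+N}|X\wedge D^\alpha J|\lesssim|\beta|_N+|\mathcal J|_{N-1}$. Now (9.1) and (9.2) yield

$$s^Ne^{1/2}(s)\lesssim1+\int_s^1\Big(\frac s\sigma\Big)^N\big(\|\beta\|_N+\|\mathcal J\|_{N-1}+1+\|F\|^2_{N-1}\big)\frac{d\sigma}\sigma\lesssim\ell^{2p}.$$

The left-hand side controls the $L^2(d\xi)$ norm of $\omega^{1/2}s^{2+N}|H|$. We rename $2p$ as $p$. ∎

## 10. Proofs of the main results

### 10.1. Proof of Theorem 1

**Compactly supported data.** Fix $\Lambda=2C_2\sup_{\lambda\ge1}\ell^p\lambda^{-\delta}$, and then $\varepsilon_0$. Proposition 9.1 improves (5.1) by a factor of two.

On bounded intervals of $\lambda$, the bound on $|F|_{N-3}$ and the equation $\partial_s\tilde A_i=\tilde F_{si}$ bound $\mathcal U$ in $C^{N-3}$, by induction on the number of derivatives. Lemma 6.1 keeps the support of $f$ in a compact set. By Section 2.3, the solution is global, and all the estimates above hold on $\mathcal D$.

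Let $\underline u=t+r$. Then $s+|y|=1/u$ and $s-|y|=1/\underline u$. The inversion therefore scales the two null directions by $u^{-2}$ and $\underline u^{-2}$, and the angular directions by $(u\underline u)^{-1}$. Hence

$$|F|\lesssim\frac{\lambda^2}{u^3\underline u}\,|F|_0,\qquad|J|\lesssim\frac{\lambda^3}{u^4\underline u^2}\,|\mathcal J|_0 .$$

Propositions 7.3 and 8.1 now give (1.3). Proposition 9.1 and (2.3) give (1.4).

**General data.** Fix a nonzero bump function $\phi(v)\ge0$, and let $\chi$ be a cutoff equal to $1$ near the origin. Set

$$f_0^{(n)}=\chi(\vec v/n)\,f_0+\langle q,\zeta_n(x)\rangle\,\phi(v).$$

We choose $\zeta_n$ so that $f_0^{(n)}$ and $f_0$ have the same charge density on $\Sigma_1$. This is possible because $\int q\otimes q\,d\varpi$ is invertible on the span of the support of $\varpi$, and the charge density takes values in that span. The functions $\zeta_n$ vanish for $t>t_*$ and tend to zero in $C^N$.

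The data $(A,E,f_0^{(n)})$ are thus constrained and compactly supported in $v$, and their size is $O(\varepsilon)$. The sign of $f$ was never used. After decreasing $\varepsilon_0$, the corresponding solutions satisfy our estimates uniformly in $n$. A subsequence of the fields and currents converges in $C^{N-4}_{\rm loc}$, where $N-4\ge2$.

Over a compact region of space-time, the characteristic flow, parametrized by $t$, has first derivatives that are bounded uniformly in $v$. It also changes $v^0$ by a bounded amount. Hence $f^{(n)}$ converges in $C^1_{\rm loc}$, with uniform decay in $v$. The limit is a classical solution, and it satisfies the pointwise estimates of order at most $N-4$.

**Uniqueness.** Take two classical solutions in the gauge $\tilde A_s=0$, and restrict them to the causal past of a point. Consider

$$\|\mathcal U_1-\mathcal U_2\|_{L^2}+\|(v^0)^2(f_1-f_2)\|_{L^2(d\vec x\,dv\,d\varpi)}$$

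on the leaves. The second term controls $J_1-J_2$ in $L^2$. The source in the equation for $f_1-f_2$, divided by $v^0$, is $O((v^0)^{-8}|\mathcal U_1-\mathcal U_2|)$. The energy inequalities and Grönwall's lemma show that the fields agree. Then $f_1=f_2$ by the method of characteristics. ∎

### 10.2. Proof of Theorem 2

Parallel transport along rays from $\Sigma_1$ produces the gauge $x^\mu A_\mu=0$. In it, $(X\cdot\tilde\partial+1)\tilde A_\mu=X^\nu\tilde F_{\nu\mu}$, so Proposition 8.1 gives $s|\tilde A|\lesssim\ell$. On interior cones, for large $t$,

$$|A|\lesssim t^{-1}\log t,\qquad|F|\lesssim t^{-2},\qquad|\partial F|\lesssim t^{-3}\log^pt .\tag{10.1}$$

Below, $O_*(\theta^{-j})$ means $O(\theta^{-j})$ up to a power of $\log\theta$.

**The current.** Identity (4.2) also holds in the original coordinates. With Proposition 7.3, it gives

$$\frac{d}{d\log\theta}\big(\theta^3J(\theta v)\big)=O(\theta^{-1/2}),\qquad v\wedge\theta^3J(\theta v)=O(\theta^{-1/2}).$$

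Thus $\theta^3J(\theta v)$ converges at the stated rate to a multiple of $v$.

**The distribution function.** Let $x_\theta=x+\theta v+\Xi$. Let $K^\mu=\langle q,F^\mu{}_\nu(x_\theta)\rangle v^\nu$, and let $K_\infty$ be the same expression evaluated at $\theta v$. Then $\dot\Xi=-\theta K_\infty$. By (10.1),

$$K-K_\infty=O_*(\theta^{-3}),\qquad v\cdot A(x_\theta)=(v-x_\theta/\theta)\cdot A(x_\theta)=O_*(\theta^{-2}).$$

Recall that $|U_1|\lesssim\theta^{1/4}$. Equation (1.2) gives

$$\frac d{d\theta}f(x_\theta,v,q)=-\theta K_\infty^\mu\,\mathbf e_\mu f-K^i\partial_{v^i}f+O_*(\theta^{-7/4}).$$

Consider the Lorentz field $Z(x')=-(v\cdot x')K+(K\cdot x')v$, whose coefficients are $O(\theta^{-2})$. At the point $(x_\theta,v)$, its lift is

$$\mathbf Z=K^i\partial_{v^i}+\big(\theta K^\mu+O_*(\theta^{-2})\big)\mathbf e_\mu .$$

Therefore

$$\frac d{d\theta}f(x_\theta,v,q)=\theta(K-K_\infty)^\mu\,\mathbf e_\mu f+O_*(\theta^{-7/4})=O_*(\theta^{-7/4}).$$

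This proves the locally uniform convergence to a continuous limit $f_\infty$.

**The characteristics.** Along a characteristic, Lemma 6.1 and (10.1) give $\dot v=O(\theta^{-2})$. Hence $v=v_\infty+O(\theta^{-1})$ and $x=\theta v_\infty+O(\log\theta)$. Next,

$$\dot q=-[(v-x/\theta)\cdot A,q]=O_*(\theta^{-2}),$$

so $q=q_\infty+O_*(\theta^{-1})$. Consequently

$$\frac d{d\theta}\big(x-\theta v-\Xi(\theta;v_\infty,q_\infty)\big)=O_*(\theta^{-2}).$$

By (10.1), $\Xi(\theta;v,q)-\Xi(\theta;v_\infty,q_\infty)=O_*(\theta^{-1})$. Thus $x-\theta v-\Xi(\theta;v,q)$ converges. Since $f$ is constant along the characteristic, the last assertion follows from locally uniform convergence. ∎

### 10.3. Proof of Corollary 3

The system is invariant under translations. It is also invariant under dilations, provided $q$, $\varpi$ and $f$ are rescaled. We may therefore assume that the data are given at $t=1$, and that they are Coulomb and free of matter for $r\ge1/4$.

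By finite speed of propagation, the solution is an abelian Coulomb field for $r\ge t-3/4$. The rest of the region between $\{t=1\}$ and $\Sigma_1$ is bounded. The source-free solution is smooth there by [EM]. By Cauchy stability, the perturbed solution exists on this region and is close to it in $C^{N+1}$, with $f$ small and compactly supported.

On the far part of $\Sigma_1$, the curvature is $\pm c\,dt\wedge dr/r^2$. This form is invariant under the inversion, up to sign. The pull-back of $A$ to this part of $\Sigma_1$ is $c$ times an exact form, and a gauge transformation depending smoothly on $c$ removes it near infinity. The induced data are then smooth on $\overline{B_1}$, and they satisfy the hypotheses of Theorem 1. ∎
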